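\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\abc}{(a^2,b^2,c^2)}

\title{\textbf{Distinguishing Vianna's tori in $\CP^2$\\ by Stokes' theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vianna attached a monotone Lagrangian torus $T\abc\subset\CP^2$ to every Markov
triple and showed that different triples give different Hamiltonian isotopy
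classes. We give a short proof of this theorem. It consists in integrating one
explicit closed $2$-form over holomorphic discs of Maslov index $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{Markov triple} is an unordered triple of positive integers with
\begin{equation}\label{Markov}
a^2+b^2+c^2=3abc .
\end{equation}
For each such triple, Vianna \cite{V} constructed an almost toric fibration of
$\CP^2$ whose base diagram is the moment triangle $\Delta$ of the weighted
projective plane $\CP\abc$, with a cut at each vertex. Its central fiber is a
monotone Lagrangian torus, denoted $T\abc$. We give a new proof of his main
result.

\begin{theorem}[Vianna]\label{main}
Suppose that a symplectomorphism of $\CP^2$ takes $T\abc$ to
$T(a'^2,b'^2,c'^2)$. Then the Markov triples $(a,b,c)$ and $(a',b',c')$
coincide. In particular, tori coming from different Markov triples are not
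Hamiltonian isotopic.
\end{theorem}

The proof in \cite{V} recovers $\Delta$ from the boundaries of Maslov index $2$
holomorphic discs. It stretches the neck along three lens spaces, and uses SFT
compactness, positivity of intersections in orbifolds and the classification of
discs in toric orbifolds. Galkin and Mikhalkin \cite{GM} obtained the
corresponding result independently, in the setting of toric degenerations. The
theorem also follows from the wall-crossing formula of Pascaleff and Tonkonog
\cite{PT}, and from the work of Shelukhin, Tonkonog and Vianna \cite{STV} on flux
and Fukaya algebras.

The simplest earlier proof that we know of was observed by Chekanov and Schlenk
and carried out by Brendel; see \cite[Example 4.15]{B2} and \cite[Section 3]{B3}.
It uses versal deformations to define the germ of the displacement energy. To
compute the germ, it follows nodal slides along the Markov tree and identifies
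most fibers near $T\abc$ with toric fibers. The displacement energy of these is
then bounded below by comparison with product tori in $\C^3$, and above by
probes \cite[Section 3]{B1}.

The proof given here treats each torus $L=T\abc$ directly, by one local
computation. Put $L$ over the origin, and let $x$ be an interior point of an edge
of $\Delta$. Over the segment $[0,x]$ lies a solid torus bounded by $L$. We
subtract from the symplectic form an exact form that cancels the area of its
meridian discs. The resulting form $\eta$ is still nonnegative on the complex
lines of an explicit almost complex structure, so Stokes' theorem gives
\begin{equation}\label{key}
1+\langle x,[\del u]\rangle=\int_{\D}u^*\eta\ \ge\ 0
\end{equation}
for every holomorphic disc $u$ of Maslov index $2$. Equality holds only for the
meridian discs. The inequality and its equality case together determine $\Delta$.

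No limit of almost complex structures is taken, and there are no orbifolds,
intersection theory, Hofer geometry or comparisons between different fibrations.
Apart from the definition of the tori and the toric normal form, we rely only on
the classical count of discs of minimal area \cite{Gr,EP}, and only modulo $2$.

\begin{remark}
The invariant we use is the polar dual of a mod $2$ version of Vianna's boundary
Maslov-$2$ convex hull. Its value, and the three families of discs responsible
for it, are due to him. Solid tori swept out by these discs are also central to
the recent preprint of Adaloglou and Hauber \cite{AH} on the classification of
monotone tori. The reading of $1+\langle x,[\del u]\rangle$ as an area after a
deformation of flux $x$ appears in \cite{EGM,STV}, and the idea of testing a
deformed symplectic form against persistent holomorphic curves appears in
\cite{BEP,EGM}. What we add is the degenerate form of Proposition \ref{form},
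which yields both the inequality and the disc count in the extremal classes.
\end{remark}

Section \ref{atf} recalls the tori and gives coordinates near the solid torus.
Section \ref{semipos} constructs $\eta$. Section \ref{proof} states the
invariance of the disc count and deduces Theorem \ref{main}.

\section{Almost toric fibrations and solid tori}\label{atf}

Write $X=\CP^2$, and scale the Fubini--Study form $\omega$ so that a line has area
$3$. A disc of Maslov index $2$ with boundary on a monotone torus then has area
$1$.

We recall the definition of $L=T\abc$; see \cite[Section 2]{V}, and \cite{Sy,Ev}
for almost toric fibrations. The base diagram is a triangle $\Delta\subset\R^2$
whose edges have affine lengths in the ratio $a^2:b^2:c^2$. Here a vector has
\emph{affine length} $\ell\geq0$ if it is $\ell$ times a primitive integer vector.
From each vertex a cut runs straight towards a common interior point, which we
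take as the origin, and ends at a node before reaching it. Over the complement of
the three closed cuts, the fibration is the moment map $F$ of a toric action of
$\R^2/\Z^2$. The torus is the monotone fiber $L=F^{-1}(0)$.

Since $L$ is a free orbit, the action identifies $H_1(L;\Z)$ with $\Z^2$, and the
plane containing $\Delta$ with $H^1(L;\R)$, respecting the integer lattices. In
particular, the primitive inward normals of the edges of $\Delta$ are classes in
$H_1(L;\Z)$.

Fix an edge $E$, with primitive inward normal $\nu$, and a point $x\in E$ that is
not a vertex. The segment $[0,x]$ misses the cuts and the other two edges. Put
$\Sigma=F^{-1}([0,x])$.

\begin{lemma}\label{chart}
We have $\langle x,\nu\rangle=-1$. Moreover, for some $\lambda\in\R$ and
$0<\varepsilon<1$, the set $\Sigma$ has a neighbourhood
\[
U=\{(z,p,\theta)\in\C\times\R\times\R/\Z\ :\ s<1+\varepsilon,\ |p|<\varepsilon\},
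\qquad s:=\pi|z|^2,
\]
with the following properties. Write $z=|z|e^{2\pi i\phi}$, and let $\alpha$ be
the smooth $1$-form $s\,(d\phi-\lambda\,d\theta)$.
\begin{itemize}
\item[(a)] $\omega=d\alpha+dp\wedge d\theta$ on $U$.
\item[(b)] $\Sigma=\{s\le1,\ p=0\}$ and $L=\del\Sigma$.
\item[(c)] $\int_\gamma\alpha=-\langle x,[\gamma]\rangle$ for every loop $\gamma$
in $L$.
\item[(d)] The \emph{meridian discs} $\Sigma\cap\{\theta=\mathrm{const}\}$ have
Maslov index $2$, area $1$ and boundary class $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
After a change of basis in $GL(2,\Z)$ we have $\nu=(1,0)$ and
$x=\delta\cdot(-1,\lambda)$, with $\delta>0$ and $\lambda\in\R$. Let $W$ be a thin
convex open neighbourhood of $[0,x]$ in $\Delta$. A symplectic toric manifold
whose moment map identifies its orbit space with the contractible set $W$ is
unique up to equivariant symplectomorphism over $W$; this is the toric normal form
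\cite{KL}. So $F^{-1}(W)$ is the part over $W$ of the model
$\C\times\R\times\R/\Z$, with coordinates $(z,q,\theta)$ and
\[
\omega=ds\wedge d\phi+dq\wedge d\theta,\qquad F=(s-\delta,\ q).
\]
Set $p=q-\lambda(\delta-s)$. Then
$\omega=ds\wedge(d\phi-\lambda\,d\theta)+dp\wedge d\theta$, which is (a), and
\[
\Sigma=\{s\le\delta,\ p=0\},\qquad L=\{s=\delta,\ p=0\}.
\]
A meridian disc has area $\delta$ and boundary class $(1,0)=\nu$. In the model,
$L$ is the product of a circle in $\C$ with the zero section of the cylinder, and
the boundary of the disc goes once around the first factor. So its Maslov index is
$2$, and monotonicity gives $\delta=1$. This proves (b), (d) and
$\langle x,\nu\rangle=-1$, and $U\subset F^{-1}(W)$ for small $\varepsilon$.
Finally, $\alpha|_L=d\phi-\lambda\,d\theta$ has class $(1,-\lambda)=-x$, which is
(c).
\end{proof}

\section{A semipositive form}\label{semipos}

We keep the notation of Lemma \ref{chart}, and define a closed $2$-form $\eta$ and
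an almost complex structure $J$ on $X$. Both depend on $x$.

\subsection{The form}

Choose smooth functions with values in $[0,1]$ as follows:
\begin{itemize}
\item[-] $g(s)$ is nonincreasing, equals $1$ exactly for $s\le1$, and vanishes for
$s\ge1+\varepsilon/2$;
\item[-] $\psi(p)$ vanishes exactly at $p=0$, and equals $1$ for
$|p|\ge\varepsilon/2$.
\end{itemize}
Define
\[
f=g(s)\,\bigl(1-\psi(p)^2\bigr),\qquad \eta=\omega-d(f\alpha).
\]
Since $f$ has compact support in $U$, we may extend $f$ and $f\alpha$ by zero, and
$\eta$ is a closed form on $X$. We have $0\le f\le1$, with $f=1$ exactly on
$\Sigma$. Put $K=2\max|\psi'|$. As $1-f\ge\psi^2$, the partial derivatives of $f$
satisfy
\begin{equation}\label{fbounds}
f_s\le0,\qquad |f_p|\le K\sqrt{1-f}.
\end{equation}

\subsection{The almost complex structure}

Using a local lift of $\theta$ to $\R$, define complex coordinates on $U$ by
\[
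w=w_1+iw_2=e^{-2\pi i\lambda\theta}z,\qquad
\zeta=\zeta_1+i\zeta_2=Kp+i\theta/K .
\]
Then $|w|<1$ on $U$, and
\[
\alpha=\tfrac12(w_1\,dw_2-w_2\,dw_1),\qquad d\alpha=dw_1\wedge dw_2,\qquad
dp\wedge d\theta=d\zeta_1\wedge d\zeta_2 .
\]
A different lift rotates $w$ by a constant angle and translates $\zeta$. So these
coordinates define a complex structure on all of $U$, compatible with $\omega$.
Let $J$ be any compatible almost complex structure on $X$ that agrees with it near
the support of $f$. One exists because the compatible complex structures on a
symplectic vector space form a contractible space.

\begin{proposition}\label{form}
Every nonzero $v\in TX$ satisfies $\eta(v,Jv)\ge0$. If equality holds, then $v$ is
based at a point of $\Sigma$ and $d\theta(v)=0$.
\end{proposition}

\begin{proof}
Off the support of $f$ we have $\eta=\omega$, so $\eta(v,Jv)>0$. On the support,
the identity $ds\wedge\alpha=s\,d\alpha$ gives
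\[
\eta=(1-f-sf_s)\,d\alpha+dp\wedge d\theta-f_p\,dp\wedge\alpha .
\]
Let $A=|dw(v)|$ and $B=|d\zeta(v)|$. Then $d\alpha(v,Jv)=A^2$ and
$(dp\wedge d\theta)(v,Jv)=B^2$. On each of $v$ and $Jv$ we have $|dp|\le B/K$ and
$|\alpha|\le A/2$, so $|(dp\wedge\alpha)(v,Jv)|\le AB/K$. By \eqref{fbounds},
\[
\eta(v,Jv)\ \ge\ (1-f)A^2+B^2-\sqrt{1-f}\,AB\ \ge\
\tfrac12\bigl((1-f)A^2+B^2\bigr).
\]
If $\eta(v,Jv)=0$, then $B=0$, so $d\theta(v)=0$ and $A\ne0$. Hence $f=1$ at the
base point of $v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Preliminary results}

Let $L\subset X$ be any monotone Lagrangian torus, and let
$\beta\in\pi_2(X,L)\cong H_2(X,L;\Z)$ have Maslov index $2$. For a compatible
almost complex structure $J$, let $\mathcal M(\beta,J)$ be the space of
$J$-holomorphic maps $u:(\D,\del\D)\to(X,L)$ in the class $\beta$, modulo the
automorphisms of the closed unit disc $\D$ that fix $1$. Call $J$ \emph{regular
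for $\beta$} if the linearized Cauchy--Riemann operator is surjective at every
such $u$. The following standard fact goes back to Gromov \cite{Gr} and
Eliashberg--Polterovich \cite{EP}; see \cite[Section 3.1]{Au} for this
formulation.

\begin{theorem}\label{count}
A generic compatible $J$ is regular for $\beta$. For every $J$ that is regular for
$\beta$, the space $\mathcal M(\beta,J)$ is a closed surface, possibly empty. The
mod $2$ degree $n(L,\beta)$ of the map $\mathcal M(\beta,J)\to L$,
$[u]\mapsto u(1)$, is the same for all such $J$.
\end{theorem}

This is the usual cobordism argument, in which no bubbling occurs because $\beta$
has the least positive area. We note two immediate consequences.
\begin{itemize}
\item[(i)] If $n(L,\beta)=1$, then $\beta$ contains a $J$-holomorphic disc for
\emph{every} compatible $J$. Indeed, a $J$ with no such disc is regular for
$\beta$ and gives degree $0$.
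\item[(ii)] If $\Phi$ is a symplectomorphism of $X$, then
$n(\Phi(L),\Phi_*\beta)=n(L,\beta)$, as one sees by replacing $J$ with $\Phi_*J$.
\end{itemize}

\begin{definition}
Let $P(L)\subset H^1(L;\R)$ be the closed convex set of all $y$ such that
$1+\langle y,\del\beta\rangle\ge0$ for every class $\beta$ of Maslov index $2$
with $n(L,\beta)=1$.
\end{definition}

\subsection{The discs}

Return to $L=T\abc$. Fix $x$ and $\nu$ as in Section \ref{atf}, and take $f$,
$\eta$ and $J$ from Section \ref{semipos}.

\begin{lemma}\label{stokes}
Every $J$-holomorphic disc $u:(\D,\del\D)\to(X,L)$ of Maslov index $2$ satisfies
$1+\langle x,[\del u]\rangle\ge0$. If equality holds, then $u$ is a biholomorphism
onto a meridian disc.
\end{lemma}

\begin{proof}
The disc has area $1$, and $f=1$ on $L$. By Stokes' theorem and Lemma
\ref{chart}(c),
\[
\int_{\D}u^*\eta=1-\int_{\del\D}u^*\alpha=1+\langle x,[\del u]\rangle .
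\]
The integrand is nonnegative by Proposition \ref{form}. This proves \eqref{key}.

Suppose that the integral vanishes. Then, at each point where $du\ne0$, the value
of $u$ lies in $\Sigma$ and $u^*d\theta=0$. Now $df=0$ at every point of $\Sigma$,
because $f$ attains its maximum there. Hence $d(f\circ u)=0$ on all of $\D$. So
$f\circ u$ is constant, equal to its boundary value $1$, and $u(\D)\subset\Sigma$.
Likewise $\theta\circ u$ is constant. Thus $u$ is a holomorphic map to one
meridian disc, taking boundary to boundary. Both $u$ and this disc have area $1$,
so $u$ has degree $1$ and is a biholomorphism.
\end{proof}

\begin{lemma}\label{meridian}
The class $\beta_x$ of the meridian discs has $n(L,\beta_x)=1$.
\end{lemma}

\begin{proof}
The meridian discs are $J$-holomorphic, since $\zeta$ is constant on each of them.
By Lemma \ref{chart} we have
$1+\langle x,\del\beta_x\rangle=1+\langle x,\nu\rangle=0$. So, by Lemma
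\ref{stokes}, they are the only $J$-holomorphic discs in the class $\beta_x$.

Near a meridian disc, $(w,\zeta)$ are holomorphic coordinates in which $L$ is the
product of the circle $\pi|w|^2=1$ and the line $i\R$. The linearized operator is
therefore the sum of two standard operators $\bar\del$ on functions $\D\to\C$,
with boundary conditions $i\tau\R$ and $i\R$ at $\tau\in\del\D$. Their Maslov
indices are $2$ and $0$. On the disc, such a rank one operator is surjective
whenever its Maslov index is at least $-1$ \cite[Theorem C.1.10]{MS}. So $J$ is
regular for $\beta_x$. Each point of $L$ lies on exactly one meridian disc, and
the degree is $1$.
\end{proof}

\subsection{The proof}

\begin{proposition}\label{triangle}
For $L=T\abc$ we have $P(L)=\Delta$.
\end{proposition}

\begin{proof}
Let $x\in\del\Delta$ be any point other than a vertex, and let $J$ be the almost
complex structure associated with it. If $n(L,\beta)=1$, then $\beta$ contains a
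$J$-holomorphic disc by (i), so $1+\langle x,\del\beta\rangle\ge0$ by Lemma
\ref{stokes}. Thus $x\in P(L)$. As $P(L)$ is closed and convex,
$\Delta\subset P(L)$.

Conversely, by Lemma \ref{chart}, $\Delta$ is defined by the three inequalities
$1+\langle y,\nu\rangle\ge0$, where $\nu$ runs over the primitive inward normals.
By Lemma \ref{meridian}, each $\nu$ is the boundary of a class $\beta$ with
$n(L,\beta)=1$. Hence $P(L)\subset\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ be a symplectomorphism taking $L=T\abc$ to $L'=T(a'^2,b'^2,c'^2)$. The
isomorphism $\Phi^*:H^1(L';\R)\to H^1(L;\R)$ identifies the integer lattices, and
by (ii) it takes $P(L')$ to $P(L)$. By Proposition \ref{triangle}, the two base
triangles have the same affine edge lengths. After reordering, we get
$(a',b',c')=t\,(a,b,c)$ for some $t>0$. The left side of \eqref{Markov} scales by
$t^2$ and the right side by $t^3$, so $t=1$.
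\end{proof}

\end{document}
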